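\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{lem}[Theo]{Lemma}
\newtheorem{prop}[Theo]{Proposition}
\theoremstyle{remark}
\newtheorem{Rema}[Theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}


\begin{document}

\title[Anisotropic axisymmetric Boussinesq system]
{Global well-posedness for the anisotropic Boussinesq system with axisymmetric data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the three-dimensional Boussinesq system with anisotropic dissipation, for large axisymmetric data without swirl. We show that smooth solutions are global when the only dissipation is a horizontal viscosity, with no condition on the support of the density. This removes a hypothesis of Miao and Zheng. The result extends to bounded densities, and it is uniform with respect to any added vertical viscosity or heat diffusion. We also prove global well-posedness when a vertical viscosity is combined with a horizontal heat diffusion.
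\end{abstract}

\maketitle

\section{Introduction}

In models of geophysical flows, viscosity and heat diffusion stand for turbulent mixing, and their horizontal and vertical strengths differ by several orders of magnitude \cite{CDGG}. This leads to the anisotropic Boussinesq system
\begin{equation}\label{B}
\left\{\begin{array}{l}
\partial_t v+v\cdot\nabla v-\nu_h\Delta_h v-\nu_z\partial_z^2v+\nabla \Pi=\rho e_z,\qquad (t,x)\in\RR_+\times\RR^3,\\
\partial_t\rho+v\cdot\nabla\rho-\kappa_h\Delta_h\rho-\kappa_z\partial_z^2\rho=0,\\
\dv v=0,\qquad (v,\rho)_{|t=0}=(v_0,\rho_0).
\end{array}\right.
\end{equation}
The unknowns are the velocity $v$, the density (or temperature) $\rho$ and the pressure $\Pi$. We write $x=(x_h,z)$ and $\Delta_h=\partial_1^2+\partial_2^2$. The four coefficients are nonnegative constants, and the question is which of them can be set to zero without losing global regularity.

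In dimension two, Danchin and Paicu \cite{DP} proved that horizontal dissipation in one of the two equations is enough; see also Larios, Lunasin and Titi \cite{LLT}. Cao and Wu \cite{CW} treated vertical dissipation in both equations. In dimension three, \eqref{B} contains the Navier-Stokes equations, so one has to restrict either the size of the data (see \cite{DW} for a recent stability result) or their geometry.

We call the pair $(v,\rho)$ \emph{axisymmetric} if $\dv v=0$ and, in cylindrical coordinates,
$$
v=v^r(r,z)e_r+v^z(r,z)e_z,\qquad \rho=\rho(r,z).
$$
The absence of swirl is thus part of the definition. The vorticity is then $\Omega=\curl v=\omega e_\theta$, with $\omega=\partial_zv^r-\partial_rv^z$. Setting $D_t=\partial_t+v\cdot\nabla$ and $\zeta=\omega/r$, we have
\begin{align}
D_t\omega-\nu_h\Big(\Delta_h-\frac1{r^2}\Big)\omega-\nu_z\partial_z^2\omega&=\frac{v^r}{r}\,\omega-\partial_r\rho,\label{om}\\
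D_t\zeta-\nu_h\cA\zeta-\nu_z\partial_z^2\zeta&=-\frac{\partial_r\rho}{r},\qquad \cA=\partial_r^2+\frac3r\partial_r.\label{ze}
\end{align}
For $\rho=0$ the Lebesgue norms of $\zeta$ do not increase, and this is the basis of the global results of Ukhovskii and Yudovich \cite{UY} and Ladyzhenskaya \cite{La}. With buoyancy, the difficulty is the source term in \eqref{ze}, which costs two derivatives of $\rho$ on the axis.

For isotropic viscosity and no diffusion, Abidi, Hmidi and Keraani \cite{AHK} obtained global solutions when the support of $\rho_0$ stays away from the axis. Hmidi and Rousset \cite{HR1} removed this restriction by diagonalizing the coupling between $\zeta$ and $\rho$, a method which originates in \cite{HKR}. They went on to treat zero viscosity with isotropic diffusion \cite{HR2}. For isotropic viscosity and data of critical regularity, see \cite{HHZ,HZ}.

The anisotropic problem was taken up by Miao and Zheng. In \cite{MZ1} they proved global well-posedness for $\nu_h=\kappa_h>0$ and $\nu_z=\kappa_z=0$; see also Dreyfuss and Houamed \cite{DH}. In that case the source term cancels in the equation of $\zeta-\rho/(2\nu_h)$. In \cite{MZ2} they considered the system with horizontal viscosity alone, which is the counterpart of the two-dimensional model of \cite{DP,LLT}. There they had to return to the assumption that
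\begin{equation}\label{supp}
\operatorname{supp}\rho_0\ \hbox{ does not meet the axis }\{r=0\}.
\end{equation}
This excludes the most natural example, a bubble of light fluid rising along the axis. To our knowledge it has remained open whether \eqref{supp} can be dropped, and the case of vertical viscosity with horizontal diffusion has been open as well. Our first theorem settles both questions.

\begin{Theo}\label{T1}
Assume that one of the following conditions holds:
$$
{\rm(H)}\quad \nu_h>0;\qquad\qquad {\rm(V)}\quad \nu_h=0,\ \ \nu_z>0,\ \ \kappa_h>0.
$$
Let $s\ge4$ be an integer and let $(v_0,\rho_0)\in H^s(\RR^3)$ be axisymmetric. Then \eqref{B} has a unique global solution $(v,\rho)\in\mathcal C(\RR_+;H^s)$, and this solution is axisymmetric. In case {\rm(H)}, its norm in $L^\infty(0,T;H^s)$ is bounded independently of $\nu_z,\kappa_h,\kappa_z\geq0$, for every $T>0$.
\end{Theo}

With horizontal viscosity we can also allow discontinuous densities.

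\begin{Theo}\label{T2}
Let $\nu_h>0$ and $\nu_z,\kappa_h,\kappa_z\ge0$. Let $(v_0,\rho_0)\in H^1\times L^2$ be axisymmetric.
\begin{enumerate}
\item The system \eqref{B} has a global axisymmetric weak solution such that, for $t\geq0$,
$$
\|\rho(t)\|_{L^2}\le\|\rho_0\|_{L^2},\qquad
\|v(t)\|_{H^1}^2+\int_0^t\|\nabla_hv\|_{H^1}^2\,d\tau\le C_0(1+t)^{10},
$$
where $C_0$ depends only on $\nu_h$, $\|v_0\|_{H^1}$ and $\|\rho_0\|_{L^2}$.
\item If in addition $\omega_0$, $\omega_0/r$ and $\rho_0$ are bounded, then $\rho$ is bounded and
$$
\sup_{2\le p<\infty}\frac1p\,\|\nabla v\|_{L^2(0,T;L^p)}<\infty\qquad\hbox{for all }T>0.
$$
Moreover, $(v,\rho)$ is then the only weak solution, symmetric or not, in the class $L^\infty_{\rm loc}\big(\RR_+;H^1\times(L^2\cap L^\infty)\big)$.
\end{enumerate}
\end{Theo}

\begin{Rema}
The main case is $\nu_z=\kappa_h=\kappa_z=0$. Neither \eqref{supp} nor any localization in $z$ is required. For instance, $\rho_0$ may be the characteristic function of a ball centered on the axis.
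\end{Rema}

\begin{Rema}
Together, (H) and (V) say that $\nu_h+\nu_z>0$ and $\nu_h+\kappa_h>0$. So for a viscous fluid, the only situation left out is the one in which all the dissipation is vertical. We do not solve that case, nor the inviscid case with horizontal diffusion alone.
\end{Rema}

The proof in case (V) is built on the idea of \cite{HR1}: the source term of \eqref{ze} is a diffusion operator applied to a function which is as integrable as $\rho$. Indeed,
$$
\frac{\partial_r\rho}{r}=\Big(\Delta+\frac2r\partial_r\Big)\cL\rho=\cL\Delta\rho,\qquad \cL=\frac1r\partial_r\Delta^{-1}.
$$
In \cite{HR1}, the operator $\cL$ is shown to be bounded on $L^p$ by an energy estimate with the weight $r^2$ and a Hardy inequality. One then works with a combination of $\zeta$ and $\cL\rho$.

In case (V) we diagonalize by means of $\Gamma=\kappa_h\zeta+\cL\rho$. The two equations diffuse in different directions, so the cancellation is not exact and a term $\partial_z^2\cL\rho$ is left. This term is harmless, because $\cL$ trades a vertical derivative for a horizontal one. One of the two derivatives is then absorbed by the vertical viscosity and the other by the horizontal diffusion. It also turns out that the commutator $[\cL,v\cdot\nabla]$ can be estimated without any horizontal smoothing of $\Gamma$.

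In case (H) the corresponding factorization is
$$
\frac{\partial_r\rho}{r}=\cA\cH\rho,\qquad \cH\rho=\frac1{r^2}\int_0^r\rho(s,z)\,s\,ds.
$$
Here we cannot subtract $\cH\rho$ from $\nu_h\zeta$, since $[\cH,v\cdot\nabla]\rho$ contains $\partial_z\rho$ and nothing is smoothed vertically. Instead we carry out a weighted estimate, which resembles the elliptic one of \cite{HR1}, directly on the evolution equation. The weight $r^2$ makes the source term harmless but brings back vortex stretching, while the weight $1$ does the opposite. We use the weight $\min(r,\delta)^2$. Its corner at $r=\delta$ has a favorable sign, and the stretching is confined to the cylinder $\{r<\delta\}$. There it is absorbed by the viscosity once $\delta$ is small in terms of the data. Power weights in estimates of $\zeta$ go back to \cite{LMNP}, and cut-off radii adapted to the solution were used for flows with swirl in \cite{LZ,Wei}. To pass from the $H^1$ bound to regularity and uniqueness, we borrow the $L^p$ estimate of the vorticity from \cite{DP}, and the $H^{-1}$ version of Yudovich's argument from \cite{LLT}.

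Section \ref{S2} contains the notation and some inequalities. The operators $\cL$ and $\cA$ are studied in Section \ref{S3}. Section \ref{S4} gives the a priori estimates, and the two theorems are proved in Section \ref{S5}.

\section{Preliminaries}\label{S2}

We write $\|\cdot\|_p$ for the norm of $L^p(\RR^3)$ and $L^q_TX$ for $L^q(0,T;X)$. In mixed spaces such as $L^\infty_zL^2_h$, the norm on the right is taken first. Integrals with no indicated variable are taken with respect to $dx=2\pi r\,dr\,dz$. We set $H^\infty=\bigcap_sH^s$.

The constants $C$ may depend on the coefficients of \eqref{B}, and in case (H) on $\nu_h$ only. The constants $C_0$ depend also on norms of the data, and $C_T$ also on $T$, in a locally bounded way on $[0,\infty)$. None of them depends on the exponent $p$ or on the radius $\delta$.

\begin{lem}\label{Lineq}
For $f\in H^\infty$ and $2\le p<\infty$ we have
\begin{gather}
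\|f\|_{L^\infty_zL^2_h}^2\le\|f\|_{L^2_hL^\infty_z}^2\le2\|f\|_2\|\partial_zf\|_2,\qquad
\|f\|_{L^4_hL^2_z}^2\le C\|f\|_2\|\nabla_hf\|_2,\label{i1}\\
\|f\|_{L^\infty_zL^4_h}\le C\|\nabla f\|_2,\label{i2}\\
\|f\|_\infty\le C\big(\|f\|_{H^1}+\|\nabla_hf\|_{H^1}\big),\label{i3}\\
\|f\|_\infty\le C\big(1+\|f\|_{H^1}+\|\partial_zf\|_{H^1}\big)\log\big(e+\|f\|_{H^2}\big),\label{i4}\\
\|f\|_\infty\le C\|f\|_p+Ce^{-p}\|\nabla f\|_4.\label{i5}
\end{gather}
The bound \eqref{i2} extends to $f\in\dot H^1$. If $f\in H^1$ depends only on $(r,z)$, then
\begin{equation}\label{i6}
\|f\|_{L^p(r>1/p)}\le Cp\,\|f\|_{H^1}.
\end{equation}
\end{lem}

\begin{proof}
The bounds \eqref{i1} follow from integration in $z$, and from Ladyzhenskaya's inequality in $x_h$ combined with Minkowski's inequality. For \eqref{i2}, note that $\|f\|_{L^\infty_zL^4_h}^4\le4\|f\|_6^3\|\partial_zf\|_2$.

To get \eqref{i3}, we apply the Cauchy-Schwarz inequality to $\int|\hat f|\,d\xi$ and use the integrability of $\langle\xi\rangle^{-2}\langle\xi_h\rangle^{-2}$. For \eqref{i4} we use in the same way
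$$
\int_{|\xi|\le N}\frac{d\xi}{\langle\xi\rangle^{2}\langle\xi_3\rangle^{2}}\le C\log(e+N),\qquad
\int_{|\xi|>N}|\hat f|\,d\xi\le CN^{-\frac12}\|f\|_{H^2},
$$
with $N=(e+\|f\|_{H^2})^2$. Comparing $f(x)$ with its mean on $B(x,\eps)$, Morrey's inequality gives $\|f\|_\infty\le C\eps^{-3/p}\|f\|_p+C\eps^{1/4}\|\nabla f\|_4$. The choice $\eps=e^{-4p}$ yields \eqref{i5}.

Finally, let $P$ be the half-plane $\{r>1/p\}$ with the measure $dr\,dz$, and let $g=r^{1/p}f$. On $P$ we have $|g|+|\nabla g|\le Cr^{1/p}(|f|+|\nabla f|)$ and $r^{2/p}\le pr$. Hence $\|g\|_{H^1(P)}\le C\sqrt p\,\|f\|_{H^1}$. The two-dimensional inequality $\|g\|_{L^p(P)}\le C\sqrt p\,\|g\|_{H^1(P)}$ then gives \eqref{i6}.
\end{proof}

Since $\cH g(x)=\int_0^1\tau g(\tau x_h,z)\,d\tau$, the operator $\cH$ is bounded on $H^k$ for every integer $k\geq0$. If $(v,\rho)$ is axisymmetric with $\nabla v,\rho\in H^\infty$, then
\begin{equation}\label{Hid}
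\frac{v^r}r=-\cH\,\partial_zv^z,\qquad \zeta=\cH\big((\curl\Omega)^z\big),\qquad \cL\rho=\cH\,\Delta_h\Delta^{-1}\rho.
\end{equation}
These three functions therefore belong to $H^\infty$, which justifies the integrations by parts below. We shall also use the identity $|\nabla_h\Omega|^2=|\partial_r\omega|^2+\zeta^2$.

The next lemma gathers known facts about the Biot-Savart law; see \cite{LZ,MZ1,SY}.

\begin{lem}\label{LBS}
Let $\omega=\omega(r,z)\in L^2$, $\zeta=\omega/r$ and $v=\curl(-\Delta)^{-1}(\omega e_\theta)\in\dot H^1$. Then $\|\nabla v\|_2=\|\omega\|_2$, $\|\nabla v\|_p\le Cp\|\omega\|_p$ for $2\le p<\infty$, and
\begin{equation}\label{bs1}
\|\nabla(v^r/r)\|_2\le\|\zeta\|_2.
\end{equation}
If $v\in H^\infty$, then also
\begin{equation}\label{bs2}
\|\nabla^2(v^r/r)\|_2\le\|\partial_z\zeta\|_2,\qquad \|v^r/r\|_\infty\le C\big(\|\zeta\|_2+\|\zeta\|_4\big).
\end{equation}
\end{lem}

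\begin{proof}
The bounds on $\nabla v$ are the Plancherel and Calder\'on-Zygmund inequalities. When $\nabla v\in H^\infty$, the function $f=v^r/r$ solves $\Delta f+\frac2r\partial_rf=\partial_z\zeta$. We test this equation with $f$ and with $\Delta f$, and observe that
$$
\int\frac2r\,f\,\partial_rf=-2\pi\int_\RR f(0,z)^2dz,\qquad
\int\frac2r\,\partial_rf\,\Delta f=2\int\frac{|\partial_rf|^2}{r^2}+2\pi\int_\RR|\partial_zf(0,z)|^2dz.
$$
This gives \eqref{bs1} and the first half of \eqref{bs2}. The general case of \eqref{bs1} follows by approximating $\omega$ with smooth functions compactly supported in $\{r>0\}$. The last bound comes from the inequality $|v^r/r|\le C|\cdot|^{-2}\star|\zeta|$ of Shirota and Yanagisawa \cite{SY}, since $|\cdot|^{-2}\in L^{4/3}+L^2$.
\end{proof}

We finally recall the local theory. It is obtained by the energy method, as for the Euler equations \cite[Chapter 3]{MB}, because the dissipative terms have constant coefficients and a good sign. For data in $H^s$, with $s\ge3$ an integer, \eqref{B} has a unique maximal solution in $\mathcal C([0,T^*);H^s)$. It satisfies
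\begin{equation}\label{Hs}
\frac d{dt}\|(v,\rho)\|_{H^s}\le C_s\big(1+\|\nabla v\|_\infty+\|\nabla\rho\|_\infty\big)\|(v,\rho)\|_{H^s},
\end{equation}
with $C_s$ independent of the coefficients, and the $H^s$ norm blows up at $T^*$ if $T^*<\infty$. In particular $T^*$ does not depend on $s$. The system is invariant under rotations about the vertical axis and under reflections in the planes containing it. By uniqueness, axisymmetric data thus give axisymmetric solutions.

\section{About the singular operators}\label{S3}

In this section $(v,\rho)\in H^\infty$ is an axisymmetric pair which does not depend on time. We begin with $\cL$. Its boundedness on $L^p$ is due to Hmidi and Rousset \cite{HR1,HR2}, and the identity \eqref{Ldiv} below is a form of \cite[Lemma 3.3]{HR1}. What matters for us is the last bound in \eqref{L1}, together with the absence of horizontal derivatives in front of $f_1$ and $f_2$ in \eqref{L2}.

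\begin{prop}\label{PL}
For $q\in\{2,3\}$ we have
\begin{equation}\label{L1}
\|\cL\rho\|_q+\|r\partial_r\cL\rho\|_q\le C\|\rho\|_q,\qquad \|\partial_z\cL\rho\|_2\le C\|\nabla_h\rho\|_2.
\end{equation}
Moreover,
\begin{equation}\label{L2}
v\cdot\nabla\cL\rho-\cL(v\cdot\nabla\rho)=\partial_zf_1+f_2,
\end{equation}
where $\|f_1\|_2\le C\|\rho\|_3\|\omega\|_2$ and $\|f_2\|_2\le C\|\rho\|_3\big(\|\zeta\|_2+\|\partial_z\omega\|_2\big)$.
\end{prop}

\begin{proof}
Let $\phi=\Delta^{-1}\rho$. The eigenvalues of the matrix $\nabla_h^2\phi$ are $\partial_r\phi/r=\cL\rho$ and $\partial_r^2\phi=\cL\rho+r\partial_r\cL\rho$. The first bound in \eqref{L1} therefore follows from the Calder\'on-Zygmund inequality. Likewise $|\partial_z\cL\rho|\le|\nabla_h^2\partial_z\Delta^{-1}\rho|$, and the second bound follows from $|\xi_h|^2|\xi_3|\,|\xi|^{-2}\le|\xi_h|$.

We now apply the Helmholtz decomposition to $F=\rho v$:
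$$
F=\nabla\Delta^{-1}\dv F+\curl(a\,e_\theta),\qquad a\,e_\theta=(-\Delta)^{-1}\curl F.
$$
The radial component of $\curl(ae_\theta)$ is $-\partial_za$. Taking radial components and dividing by $r$, we find
\begin{equation}\label{Ldiv}
\cL(v\cdot\nabla\rho)=\frac{v^r}{r}\,\rho+\partial_z\Big(\frac ar\Big),\qquad
\Big\|\frac ar\Big\|_2\le\|\nabla(ae_\theta)\|_2\le\|\rho v\|_2.
\end{equation}
Hence \eqref{L2} holds with
$$
f_1=v^z\cL\rho-\frac ar,\qquad f_2=\frac{v^r}r\big(r\partial_r\cL\rho-\rho\big)-\partial_zv^z\,\cL\rho.
$$
By Sobolev's inequality and Lemma \ref{LBS}, $\|v\|_6\le C\|\omega\|_2$, $\|v^r/r\|_6\le C\|\zeta\|_2$ and $\|\partial_zv\|_6\le C\|\partial_z\omega\|_2$. We conclude with H\"older's inequality and \eqref{L1}.
\end{proof}

We turn to the operator $\cA$. For $0<\delta\le\infty$ we set $m=\min(r,\delta)$ and
$$
Y_\delta=\|m\zeta\|_2^2=\int_{r<\delta}\omega^2+\delta^2\int_{r>\delta}\zeta^2,\qquad
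D_\delta=\|\partial_r(m\zeta)\|_2^2+\int_{r<\delta}\zeta^2.
$$
Integrals over $\{r>\delta\}$ are omitted when $\delta=\infty$, so that $Y_\infty=\|\omega\|_2^2$ and $D_\infty=\|\nabla_h\Omega\|_2^2$.

\begin{prop}\label{PA}
For $0<\delta\le\infty$ we have
\begin{equation}\label{A1}
-\int m^2\zeta\,\cA\zeta=D_\delta,\qquad
\Big|\int m^2\zeta\,\frac{\partial_r\rho}r\Big|\le\sqrt2\,\|\rho\|_2D_\delta^{\frac12}.
\end{equation}
Moreover, there is an absolute constant $C_*$ such that, for $\delta<\infty$,
\begin{equation}\label{A2}
\int_{r<\delta}|v^r\omega\,\zeta|\le C_*\sqrt{\delta Y_\delta}\;D_\delta.
\end{equation}
\end{prop}

\begin{proof}
Fix $z$. We have $\cA=r^{-3}\partial_r(r^3\partial_r)$ and $r^3\partial_r(m^2/r^2)=-2\delta^2\one_{r>\delta}$. Thus
\begin{align*}
-\int_0^\infty m^2\zeta\,\cA\zeta\,r\,dr
&=\int_0^\infty m^2|\partial_r\zeta|^2r\,dr-2\delta^2\int_\delta^\infty\zeta\,\partial_r\zeta\,dr\\
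&=\int_0^\infty m^2|\partial_r\zeta|^2r\,dr+\delta^2\zeta(\delta,z)^2.
\end{align*}
On the other hand, $\partial_r\omega=\zeta+r\partial_r\zeta$ gives
$$
\int_0^\delta\big(|\partial_r\omega|^2+\zeta^2\big)r\,dr=\int_0^\delta r^2|\partial_r\zeta|^2r\,dr+\delta^2\zeta(\delta,z)^2.
$$
For $\delta=\infty$ both identities hold without the boundary term. Integrating in $z$, we get the first part of \eqref{A1}. For the second part we integrate by parts in $r$:
$$
-\int m^2\zeta\,\frac{\partial_r\rho}r=\int\rho\,\frac{\partial_r(m^2\zeta)}r=\int\rho\Big(\frac mr\,\partial_r(m\zeta)+\zeta\one_{r<\delta}\Big).
$$
Since $m\le r$, the Cauchy-Schwarz inequality gives the claim.

We now prove \eqref{A2}. As $\omega$ vanishes on the axis, we have for each $z$
\begin{equation}\label{supom}
\sup_{r<\delta}\omega^2\le2\int_0^\delta|\zeta|\,|\partial_r\omega|\,r\,dr\le\int_{|x_h|<\delta}\big(|\partial_r\omega|^2+\zeta^2\big)dx_h.
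\end{equation}
H\"older's inequality in $x_h$ and an integration in $z$ then give
$$
\int_{r<\delta}|v^r\omega\,\zeta|\le D_\delta\,\sup_z\|v^r(\cdot,z)\|_{L^2(|x_h|<\delta)}.
$$
Write $v=v_1+v_2$, where $v_1$ and $v_2$ are the fields associated in Lemma \ref{LBS} with $\omega\one_{r<\delta}$ and $\omega\one_{r>\delta}$. For $r<\delta$ we have $|v^r|\le|v_1|+\delta|v_2^r/r|$. By H\"older's inequality, \eqref{i2} and \eqref{bs1},
\begin{align*}
\|v^r(\cdot,z)\|_{L^2(|x_h|<\delta)}&\le C\sqrt\delta\,\big(\|v_1\|_{L^\infty_zL^4_h}+\delta\|v_2^r/r\|_{L^\infty_zL^4_h}\big)\\
&\le C\sqrt\delta\,\big(\|\omega\|_{L^2(r<\delta)}+\delta\|\zeta\|_{L^2(r>\delta)}\big)\le C\sqrt{\delta Y_\delta}.\qedhere
\end{align*}
\end{proof}

\section{A priori estimates}\label{S4}

Throughout this section, $(v,\rho)\in\mathcal C([0,T];H^\infty)$ is an axisymmetric solution of \eqref{B}. We start with the basic bounds.

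\begin{prop}\label{PE}
For $t\le T$ and $2\le p\le\infty$ we have
\begin{gather*}
\|\rho(t)\|_p\le\|\rho_0\|_p,\qquad 2\kappa_h\int_0^t\|\nabla_h\rho\|_2^2\,d\tau\le\|\rho_0\|_2^2,\\
\|v(t)\|_2^2+2\int_0^t\big(\nu_h\|\nabla_hv\|_2^2+\nu_z\|\partial_zv\|_2^2\big)d\tau\le\big(\|v_0\|_2+t\|\rho_0\|_2\big)^2.
\end{gather*}
\end{prop}

\begin{proof}
For the first line, we test the density equation with $|\rho|^{p-2}\rho$ and let $p\to\infty$. Testing the velocity equation with $v$ gives first $\|v(t)\|_2\le\|v_0\|_2+t\|\rho_0\|_2$, and then the second line.
\end{proof}

\subsection{Horizontal viscosity}
We assume (H) and write $\nu=\nu_h$. In each of the following estimates, the terms carrying $\nu_z$, $\kappa_h$ or $\kappa_z$ have a good sign and are discarded. The next proposition is the main step.

\begin{prop}\label{PH1}
There is $C_0$, depending only on $\nu$, $\|v_0\|_{H^1}$ and $\|\rho_0\|_2$, such that
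$$
\|v\|_{L^\infty_TH^1}^2+\|\nabla_hv\|_{L^2_TH^1}^2\le C_0(1+T)^{10}.
$$
In particular, by \eqref{i3}, $\|v\|_{L^2_TL^\infty}\le C_T$.
\end{prop}

\begin{proof}
We multiply \eqref{ze} by $m^2\zeta$. Since $\frac12v\cdot\nabla(m^2)=rv^r\one_{r<\delta}$, we get from \eqref{A1} that, for $0<\delta\le\infty$,
\begin{equation}\label{Yd}
\frac12Y_\delta'+\nu D_\delta\le\int_{r<\delta}v^r\omega\,\zeta+\frac\nu4D_\delta+\frac2\nu\|\rho_0\|_2^2.
\end{equation}
Let us choose
$$
M=1+\|\omega_0\|_2^2+\frac{4T}{\nu}\|\rho_0\|_2^2,\qquad \delta=\frac{\nu^2}{32\,C_*^2M}.
$$
The point is that $Y_\delta(0)\le\|\omega_0\|_2^2$ however small $\delta$ is. As long as $Y_\delta\le2M$, the estimate \eqref{A2} gives
\begin{equation}\label{abs}
\int_{r<\delta}|v^r\omega\,\zeta|\le\frac\nu4D_\delta,
\end{equation}
and \eqref{Yd} becomes $Y_\delta'+\nu D_\delta\le\frac4\nu\|\rho_0\|_2^2$. By continuity, \eqref{abs} therefore holds on the whole of $[0,T]$, and
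\begin{equation}\label{YM}
Y_\delta(t)+\nu\int_0^tD_\delta\,d\tau\le M,\qquad 0\le t\le T.
\end{equation}

We keep this value of $\delta$ and estimate the stretching term outside the cylinder. Letting the radius tend to infinity in \eqref{supom} gives $\|\omega\|_{L^2_zL^\infty_h}^2\le D_\infty$. With \eqref{i1} and \eqref{YM}, we infer
\begin{align*}
\int_{r>\delta}|v^r\omega\,\zeta|&\le\|v\|_{L^\infty_zL^2_h}\|\omega\|_{L^2_zL^\infty_h}\|\zeta\|_{L^2(r>\delta)}\\
&\le C\|v\|_2^{\frac12}\|\omega\|_2^{\frac12}D_\infty^{\frac12}\,\delta^{-1}M^{\frac12}
\le\frac\nu4D_\infty+CM^3\|v\|_2\|\omega\|_2.
\end{align*}
We insert this bound and \eqref{abs} in the version of \eqref{Yd} with infinite radius, and obtain
$$
\frac d{dt}\|\omega\|_2^2+\nu D_\infty\le\frac\nu2D_\delta+\frac4\nu\|\rho_0\|_2^2+CM^3\|v\|_2\|\omega\|_2.
$$
Both $M$ and $\|v\|_2$ are at most $C_0(1+T)$. Integrating in time and using \eqref{YM}, we find
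$$
\|\omega\|_{L^\infty_TL^2}^2+\nu\int_0^TD_\infty\,dt\le C_0(1+T)+C_0(1+T)^5\|\omega\|_{L^\infty_TL^2}.
$$
Since $D_\infty=\|\nabla\nabla_hv\|_2^2$, the result follows from Young's inequality and Proposition \ref{PE}.
\end{proof}

Now that $v$ is bounded in $L^2_TL^\infty$, the weight $r^2$ can be used without truncation. The first estimate below is a parabolic version of \cite[Proposition 3.1]{HR1}.

\begin{prop}\label{PH2}
For $2\le p<\infty$ we have
$$
\|\zeta\|_{L^p_TL^p}\le C_T\,p,\qquad \|\omega\|_{L^\infty_TL^p}\le C_T\sqrt p,\qquad \|\nabla v\|_{L^2_TL^p}\le C_T\,p,
$$
where $C_T$ depends on the data only through $\|v_0\|_{H^1}$, $\|\omega_0\|_\infty$, $\|\omega_0/r\|_\infty$ and $\|\rho_0\|_{L^2\cap L^\infty}$.
\end{prop}

\begin{proof}
\emph{Estimate of $\zeta$.} Let $J=\int r^2|\zeta|^p$ and $K=\int r^2|\zeta|^{p-2}|\partial_r\zeta|^2$. From $2\int|\zeta|^p=-\int r\partial_r|\zeta|^p$ we get the Hardy inequality $\|\zeta\|_p^p\le p^2K/4$. Multiplying \eqref{ze} by $r^2|\zeta|^{p-2}\zeta$ gives
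$$
\frac1pJ'+\nu(p-1)K\le\frac2p\int rv^r|\zeta|^p+2\int\rho\,|\zeta|^{p-2}\zeta+(p-1)\int\rho\,r|\zeta|^{p-2}\partial_r\zeta.
$$
The last term is at most $\frac{\nu}2(p-1)K+\frac{p}{2\nu}\|\rho_0\|_p^2\|\zeta\|_p^{p-2}$. Moreover, $\frac12(p-1)K\ge\frac1p\|\zeta\|_p^p$ by the Hardy inequality. With $b=p\|\rho_0\|_p/\nu$, we thus have
$$
J'+\nu\|\zeta\|_p^p\le2\|v\|_\infty J^{\frac12}\|\zeta\|_p^{\frac p2}+\nu\Big(2b\|\zeta\|_p^{p-1}+\frac{b^2}2\|\zeta\|_p^{p-2}\Big).
$$
The last parenthesis is at most $\frac14\|\zeta\|_p^p$ if $\|\zeta\|_p\ge16b$, and at most $(16b)^p$ otherwise. Hence
$$
J'+\frac\nu2\|\zeta\|_p^p\le\frac4\nu\|v\|_\infty^2J+\nu(16b)^p.
$$
Now $b\le C_0p$ and $J(0)\le\|\omega_0\|_2^2\|\omega_0/r\|_\infty^{p-2}$. We apply Gronwall's lemma, using Proposition \ref{PH1}, and take the $p$-th root to get the first estimate. The cases $p=2$ and $p=4$, together with \eqref{bs2}, give $\|v^r/r\|_{L^2_TL^\infty}\le C_T$.

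\emph{Estimate of $\omega$.} We multiply \eqref{om} by $|\omega|^{p-2}\omega$. This yields
\begin{multline*}
\frac1p\frac d{dt}\|\omega\|_p^p+\nu\int|\omega|^{p-2}\big((p-1)|\partial_r\omega|^2+\zeta^2\big)\\
\le\|v^r/r\|_\infty\|\omega\|_p^p+\int\rho\,|\omega|^{p-2}\big((p-1)\partial_r\omega+\zeta\big).
\end{multline*}
By the Young and H\"older inequalities,
$$
\frac d{dt}\|\omega\|_p^2\le2\|v^r/r\|_\infty\|\omega\|_p^2+\frac p{2\nu}\|\rho_0\|_p^2,
$$
and the second estimate follows from Gronwall's lemma.

\emph{Estimate of $\nabla v$.} The Calder\'on-Zygmund inequality alone would give $p^{3/2}$, which is too large for our purpose. It does cover the range $p\le12$, so we assume $p\ge12$. Since $\partial_zv^z=-\partial_1v^1-\partial_2v^2$ and $\partial_zv^r=\omega+\partial_rv^z$, we have $|\nabla v|\le C(|\nabla_hv|+|\omega|)$. Applying \eqref{i6} to $|\nabla_hv|$ gives
$$
\|\nabla v\|_{L^p(r>1/p)}\le Cp\|\nabla_hv\|_{H^1}+C\|\omega\|_p.
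$$
On $\{r<1/p\}$ we write $v=v_1+v_2$, where the two fields are generated by $\omega\one_{r<2/p}$ and $\omega\one_{r>2/p}$. For the first one,
$$
\|\nabla v_1\|_p\le Cp\,\|r\zeta\|_{L^p(r<2/p)}\le C\|\zeta\|_p.
$$
For the second one, the Biot-Savart law gives $|\nabla v_2|\le Ck\star|\omega|$ on $\{r<1/p\}$, where $k(x)=|x|^{-3}\one_{|x|>1/p}$. Let $\frac1q=\frac56+\frac1p$. Then $\frac{12}{11}\le q\le\frac65$, so that $\|k\|_q\le Cp^{3-3/q}\le C\sqrt p$. Young's convolution inequality gives $\|\nabla v_2\|_{L^p(r<1/p)}\le C\sqrt p\,\|\omega\|_6$. Altogether,
$$
\|\nabla v\|_p\le C\big(p\|\nabla_hv\|_{H^1}+\|\omega\|_p+\|\zeta\|_p+\sqrt p\,\|\omega\|_6\big).
$$
We take the $L^2$ norm in time and use Proposition \ref{PH1} and the first two estimates.
\end{proof}

\begin{prop}\label{PH3}
We have $\|\nabla v\|_{L^1_TL^\infty}+\|\nabla\rho\|_{L^\infty_TL^\infty}\le C_T$, where $C_T$ depends on the data only through their $H^4$ norm.
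\end{prop}

\begin{proof}
Since $|\omega_0/r|\le|\nabla\Omega_0|$, the $H^4$ norm controls the quantities listed in Proposition \ref{PH2}. Differentiating the density equation, we get for $2\le p<\infty$
\begin{equation}\label{grho}
\frac d{dt}\|\nabla\rho\|_p\le C\|\nabla v\|_\infty\|\nabla\rho\|_p.
\end{equation}
In Cartesian coordinates the vorticity equation reads
\begin{equation}\label{Om}
D_t\Omega-\nu_h\Delta_h\Omega-\nu_z\partial_z^2\Omega=\Omega\cdot\nabla v+(\partial_2\rho,-\partial_1\rho,0).
\end{equation}
We differentiate it and test with $|F|^2F$, where $F=\nabla\Omega$. We use $\|\nabla^2v\|_4\le C\|F\|_4$, and we integrate by parts the horizontal derivative which acts on $\nabla\rho$. This gives
$$
\frac14\frac d{dt}\|F\|_4^4+\nu\int|F|^2|\nabla_hF|^2\le C\|\nabla v\|_\infty\|F\|_4^4+C\int|\nabla\rho|\,|F|^2|\nabla_hF|.
$$
The last term is at most $\nu\int|F|^2|\nabla_hF|^2+C\|\nabla\rho\|_4^2\|F\|_4^2$. Hence $X=e^2+\|F\|_4^2+\|\nabla\rho\|_4^2$ satisfies
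\begin{equation}\label{logX}
(\log X)'\le C\big(1+\|\nabla v\|_\infty\big).
\end{equation}
Let $I=[t_0,t_1]\subset[0,T]$ and $p=\log\max_IX\geq2$. By \eqref{i5} and Proposition \ref{PH2},
\begin{equation}\label{LipI}
\int_I\|\nabla v\|_\infty\,dt\le C\int_I\|\nabla v\|_p\,dt+C|I|\le C_T|I|^{\frac12}p+CT.
\end{equation}
Together with \eqref{logX}, this shows that $p\le\log X(t_0)+C_T+C_T|I|^{1/2}p$, with $C_T$ independent of $I$. If $|I|\le(2C_T)^{-2}$, we get $\log\max_IX\le2\log X(t_0)+2C_T$. Covering $[0,T]$ by finitely many such intervals, we bound $X$ on $[0,T]$. Then \eqref{LipI} bounds $\|\nabla v\|_{L^1_TL^\infty}$. We conclude by integrating \eqref{grho} and letting $p\to\infty$.
\end{proof}

\subsection{Vertical viscosity and horizontal diffusion}
We now assume (V), and write $\nu=\nu_z$ and $\kappa=\kappa_h$.

\begin{prop}\label{PV1}
We have
$$
\|\omega\|_{L^\infty_TL^2}+\|\zeta\|_{L^\infty_TL^2}+\|\partial_z\omega\|_{L^2_TL^2}+\|\partial_z\zeta\|_{L^2_TL^2}\le C_T,
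$$
where $C_T$ depends on the data only through $\|v_0\|_{H^1}$, $\|\omega_0/r\|_2$ and $\|\rho_0\|_{L^2\cap L^3}$.
\end{prop}

\begin{proof}
We apply $\cL$ to the density equation. Since $\cL\Delta\rho=\partial_r\rho/r$ and $\cL$ commutes with $\partial_z$, the identity \eqref{L2} gives
$$
D_t\cL\rho=\kappa\,\frac{\partial_r\rho}r+(\kappa_z-\kappa)\,\partial_z^2\cL\rho+\partial_zf_1+f_2.
$$
In view of \eqref{ze}, the singular term cancels in the equation of $\Gamma=\kappa\zeta+\cL\rho$:
$$
D_t\Gamma-\nu\partial_z^2\Gamma=\partial_z\big((\kappa_z-\kappa-\nu)\,\partial_z\cL\rho+f_1\big)+f_2.
$$
We test with $\Gamma$. By Propositions \ref{PL} and \ref{PE},
\begin{multline}\label{Gam}
\frac12\frac d{dt}\|\Gamma\|_2^2+\nu\|\partial_z\Gamma\|_2^2\\
\le C_0\big(\|\nabla_h\rho\|_2+\|\omega\|_2\big)\|\partial_z\Gamma\|_2+C_0\big(\|\zeta\|_2+\|\partial_z\omega\|_2\big)\|\Gamma\|_2.
\end{multline}

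This has to be coupled with an estimate of $\omega$. The first identity in \eqref{Hid} and the Cauchy-Schwarz inequality give $|v^r(r,z)|^2\le\int_0^\infty|\partial_zv^z(s,z)|^2s\,ds$. Hence $\|v^r\|_{L^\infty_hL^2_z}\le\|\partial_zv\|_2$. Testing \eqref{om} with $\omega$ and using \eqref{i1}, we obtain
\begin{equation}\label{omV}
\begin{aligned}
\frac12\frac d{dt}\|\omega\|_2^2+\nu\|\partial_z\omega\|_2^2
&\le\|v^r\|_{L^\infty_hL^2_z}\|\zeta\|_2\|\omega\|_{L^2_hL^\infty_z}+\|\nabla_h\rho\|_2\|\omega\|_2\\
&\le\|\partial_zv\|_2\|\zeta\|_2\big(\|\omega\|_2+\|\partial_z\omega\|_2\big)+\|\nabla_h\rho\|_2\|\omega\|_2.
\end{aligned}
\end{equation}
Let $E=1+\|\Gamma\|_2^2+\|\omega\|_2^2$. By \eqref{L1} we have $E(0)\le C_0$ and $\|\zeta\|_2^2\le C_0E$. Adding \eqref{Gam} and \eqref{omV}, and using Young's inequality, we find
$$
E'+\nu\big(\|\partial_z\Gamma\|_2^2+\|\partial_z\omega\|_2^2\big)\le C_0\big(1+\|\partial_zv\|_2^2+\|\nabla_h\rho\|_2^2\big)E.
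$$
The factor in front of $E$ is integrable in time by Proposition \ref{PE}, so Gronwall's lemma applies. Finally, \eqref{L1} gives $\kappa\|\partial_z\zeta\|_2\le\|\partial_z\Gamma\|_2+C\|\nabla_h\rho\|_2$.
\end{proof}

\begin{prop}\label{PV2}
We have $\|(v,\rho)\|_{L^\infty_TH^3}\le C_T$, where $C_T$ depends on the data only through their $H^3$ norm.
\end{prop}

\begin{proof}
In this proof, membership in a space means that the norm is at most $C_T$. By Proposition \ref{PV1}, Lemma \ref{LBS} and Sobolev's inequalities,
$$
v\in L^\infty_TH^1,\qquad \partial_zv\in L^2_TH^1,\qquad v^r/r\in L^2_TL^\infty,\qquad\nabla(v^r/r)\in L^2_TL^6.
$$
We shall use the following consequence of \eqref{i1}:
\begin{equation}\label{tri}
\int|fgh|\le C\big(\|f\|_2+\|\partial_zf\|_2\big)\big(\|g\|_2\|\nabla_hg\|_2\|h\|_2\|\nabla_hh\|_2\big)^{\frac12}.
\end{equation}

\emph{First derivatives.} Applying \eqref{tri} to $\int|\nabla v||\nabla\rho|^2$, we get
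$$
\frac d{dt}\|\nabla\rho\|_2^2+\kappa\|\nabla_h\nabla\rho\|_2^2\le C\big(\|v\|_{H^1}^2+\|\partial_zv\|_{H^1}^2\big)\|\nabla\rho\|_2^2.
$$
Thus $\nabla_h\rho\in L^2_TH^1\subset L^2_TL^6$. From \eqref{om} we have $\frac d{dt}\|\omega\|_6\le\|v^r/r\|_\infty\|\omega\|_6+\|\nabla_h\rho\|_6$. It follows that $\nabla v\in L^\infty_T(L^2\cap L^6)$ and $v\in L^\infty_TL^\infty$.

\emph{Second derivatives of $v$.} We differentiate \eqref{Om}, in which $\Omega\cdot\nabla v=(v^r/r)\Omega$, and test with $\nabla\Omega$. The right-hand side of \eqref{Om} contributes at most
$$
\big(\|v^r/r\|_\infty\|\nabla\Omega\|_2+\|\nabla(v^r/r)\|_6\|\Omega\|_3+\|\nabla\nabla_h\rho\|_2\big)\|\nabla\Omega\|_2.
$$
The transport term produces $\sum_{i,j}\int\partial_iv^j\,\partial_j\Omega\cdot\partial_i\Omega$. The terms with $i=3$ or $j=3$ are bounded by
$$
C\|\nabla v\|_3\|\partial_z\Omega\|_6\|\nabla\Omega\|_2\le C_T\|\partial_z\nabla\Omega\|_2\|\nabla\Omega\|_2.
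$$
Since $\partial_rv^r=-v^r/r-\partial_zv^z$, the remaining terms add up to
$$
\int\Big(\partial_rv^r\,|\partial_r\omega|^2+\frac{v^r}r\,\zeta^2\Big)=\int\frac{v^r}r\big(\zeta^2-|\partial_r\omega|^2\big)+2\int v^z\,\partial_r\omega\,\partial_z\partial_r\omega.
$$
This is bounded by $\|v^r/r\|_\infty\|\nabla\Omega\|_2^2+C_T\|\partial_z\nabla\Omega\|_2\|\nabla\Omega\|_2$. We absorb $\partial_z\nabla\Omega$ by the viscosity and apply Gronwall's lemma. This gives $v\in L^\infty_TH^2$ and $\partial_zv\in L^2_TH^2$.

\emph{Second derivatives of $\rho$.} The transport term in the $H^2$ estimate of $\rho$ is bounded by $C\int(|\nabla v|+|\nabla^2v|)(|\nabla\rho|^2+|\nabla^2\rho|^2)$. So \eqref{tri} yields
$$
\frac d{dt}\|\rho\|_{H^2}^2+\kappa\|\nabla_h\rho\|_{H^2}^2\le C\big(\|v\|_{H^2}^2+\|\partial_zv\|_{H^2}^2\big)\|\rho\|_{H^2}^2.
$$
Hence $\rho\in L^\infty_TH^2$ and $\nabla_h\rho\in L^2_TH^2$.

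We now apply \eqref{i3} to $\nabla\rho$ and \eqref{i4} to $\nabla v$. We obtain a function $G\in L^2(0,T)$ such that
$$
\|\nabla v\|_\infty+\|\nabla\rho\|_\infty\le G(t)\log\big(e+\|v\|_{H^3}\big).
$$
The result follows from \eqref{Hs} with $s=3$, by Gronwall's lemma applied to $\log(e+\|(v,\rho)\|_{H^3})$.
\end{proof}

\section{Proof of the main results}\label{S5}

Let $\phi\in\mathcal C_c^\infty(B(0,1))$ be radial and nonnegative, with integral one. We regularize the data by convolution with $\phi_\eps=\eps^{-3}\phi(\cdot/\eps)$. The new data $(v_0^\eps,\rho_0^\eps)$ are axisymmetric and belong to $H^\infty$, and the convolution does not increase Lebesgue or Sobolev norms. We need one more property.

\begin{lem}\label{Lmol}
We have $\|\omega_0^\eps/r\|_\infty\le C\|\omega_0/r\|_\infty$, with $C$ independent of $\eps$.
\end{lem}

\begin{proof}
Let $A=\|\omega_0/r\|_\infty$, so that $|\Omega_0|\le Ar$. For $r\ge\eps$ we have $|\Omega_0^\eps|\le A(r+\eps)\le2Ar$. For $r\le\eps$ we have $|\omega_0^\eps/r|\le|\nabla\Omega_0^\eps|\le2A\eps\|\nabla\phi_\eps\|_1\le CA$.
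\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $(v^\eps,\rho^\eps)$ be the maximal solution with the regularized data. We apply Proposition \ref{PH3} in case (H) and Proposition \ref{PV2} in case (V). For every $T$ smaller than the lifespan, we obtain
$$
\int_0^T\big(\|\nabla v^\eps\|_\infty+\|\nabla\rho^\eps\|_\infty\big)dt\le C_T,
$$
with $C_T$ independent of $\eps$. By \eqref{Hs}, these solutions are global and bounded in $L^\infty_TH^s$ for every $T$, uniformly in $\eps$. In case (H) the bound is also uniform in $\nu_z$, $\kappa_h$ and $\kappa_z$.

The $L^2$ energy estimate for the difference of two Lipschitz solutions shows that $(v^\eps,\rho^\eps)(t)$ converges in $L^2$ to the maximal $H^s$ solution $(v,\rho)(t)$, for every $t<T^*$. Hence $(v,\rho)$ obeys the same $H^s$ bound, and $T^*=\infty$. Uniqueness and symmetry are part of the local theory.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
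\emph{Existence.} By Theorem \ref{T1}, the regularized data give global smooth solutions $(v^\eps,\rho^\eps)$. By Propositions \ref{PE} and \ref{PH1}, they satisfy the estimates of part (1) uniformly in $\eps$. The equations then show that $\partial_tv^\eps$ is bounded in $L^\infty_TH^{-1}$ and that $\partial_t\rho^\eps$ is bounded in $L^\infty_TH^{-2}$.

By the Aubin-Lions lemma and a diagonal argument, there is a subsequence along which, for every $T$, $v^\eps\to v$ in $\mathcal C([0,T];L^2_{\rm loc})$ and $\rho^\eps(t)\rightharpoonup\rho(t)$ weakly in $L^2$, uniformly on $[0,T]$. This is enough to pass to the limit in $v^\eps\otimes v^\eps$ and $\rho^\eps v^\eps$. The bounds persist by weak lower semicontinuity, which proves (1).

Under the assumptions of (2), Lemma \ref{Lmol} shows that Proposition \ref{PH2} holds uniformly in $\eps$. Therefore $\|\nabla v\|_{L^2_TL^p}\le C_Tp$ for $2\le p<\infty$. Proposition \ref{PE} gives $\|\rho(t)\|_\infty\le\|\rho_0\|_\infty$.

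\emph{Uniqueness.} Let $(\tilde v,\tilde\rho)$ be another weak solution with the same data, with $\tilde v\in L^\infty_TH^1$ and $\tilde\rho\in L^\infty_T(L^2\cap L^\infty)$. From now on $C_T$ may depend on these norms as well. The differences $u=\tilde v-v$ and $\sigma=\tilde\rho-\rho$ satisfy
\begin{gather*}
\partial_tu+\tilde v\cdot\nabla u-\nu_h\Delta_hu-\nu_z\partial_z^2u+\nabla(\tilde\Pi-\Pi)=-u\cdot\nabla v+\sigma e_z,\\
\partial_t\sigma+\dv(\sigma v)-\kappa_h\Delta_h\sigma-\kappa_z\partial_z^2\sigma=-\dv(\tilde\rho\,u).
\end{gather*}
Let $\psi=(1-\Delta)^{-1}\sigma\in L^\infty_TH^2$. Since $\partial_tu\in L^\infty_TH^{-1}$ and $\partial_t\sigma\in L^\infty_TH^{-2}$, we may test the two equations with $u$ and $\psi$. Note that
$$
\int\sigma\,v\cdot\nabla\psi=\int(\psi-\Delta\psi)\,v\cdot\nabla\psi=\sum_i\int\partial_i\psi\,\partial_iv\cdot\nabla\psi.
$$
The function $y=\|u\|_2^2+\|\psi\|_{H^1}^2$ thus satisfies $y(0)=0$ and
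$$
\frac12y'+\nu_h\|\nabla_hu\|_2^2\le\int|\nabla v|\big(|u|^2+|\nabla\psi|^2\big)+\|\psi\|_{H^1}\|u^z\|_{H^1}+\|\tilde\rho\|_\infty\|u\|_2\|\nabla\psi\|_2.
$$
As $\dv u=0$, we have $\|u^z\|_{H^1}\le\|u\|_2+C\|\nabla_hu\|_2$, so the buoyancy term is controlled by the horizontal viscosity. The functions $u$ and $\nabla\psi$ belong to $L^\infty_T(L^2\cap L^6)$, and for $p\geq2$
$$
\int|\nabla v|\,|f|^2\le\|\nabla v\|_p\|f\|_2^{2-\frac3p}\|f\|_6^{\frac3p}.
$$
Since $y$ is bounded, we deduce that $y'\le C_T\big(1+\|\nabla v\|_p\big)y^{1-\frac3{2p}}$ for all $p\ge2$. We integrate the resulting inequality for $(y+\eta)^{3/(2p)}$ and let $\eta\to0^+$. This gives
$$
y(t)^{\frac3{2p}}\le\frac{C_T}p\int_0^t\big(1+\|\nabla v\|_p\big)d\tau\le C_T\sqrt t.
$$
Letting $p\to\infty$, we find $y(t)=0$ for $t\le\min\{T,(2C_T)^{-2}\}$. The same constant serves from any starting time in $[0,T]$, so finitely many steps give $y=0$ on $[0,T]$.
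\end{proof}

\end{document}
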